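# Unique Production Cross-sections for Unstable Particles

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pole expansions of the matrix element give gauge-invariant production cross-sections for unstable particles, but the result depends on how the expansion is made. The relative ambiguity is of order $\Gamma/M$ in the continuum and $(\Gamma/M)^{1/2}$ at threshold. It is shown that the ambiguity is removed by taking the residue of the invariant-mass distribution instead. For an even number of particles, and an amplitude analytic apart from its resonance poles, the observed cross-section is exactly the real part of this residue plus a background of order $\Gamma/M$ that is analytic through threshold. No other separation of this kind exists. For an odd number a scale ambiguity is unavoidable. In theories with a mass gap, the unique separation of the total cross-section at a pair threshold is established to all orders of perturbation theory, including rescattering of the decay products. As an example $\sigma(e^+e^-\to Z^0Z^0)$ is obtained in closed form.

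## 1 Introduction

Cross-sections for $Z^0Z^0$, $W^+W^-$ and $t\bar t$ production are quoted routinely, although none of these particles is an asymptotic state. Only stable particles enter the $S$-matrix [2], and a given set of them can be reached with or without the intermediate resonances. To speak of a production cross-section one must divide an observable into two parts, and it is not evident that any division is singled out.

Stuart [1] proposed to keep the part of the matrix element that has poles in both invariant masses, which he identified with propagation over a finite range. The result is gauge-invariant, and he argued that it is unique. Pole expansions [3] have since become standard, but they are not unique. Beenakker, Berends and Chapovsky [4] pointed out that they depend on which variables are held fixed, at relative order $\Gamma/M$ and more strongly near threshold. The mapping between off-shell and on-shell kinematics in that region remains a practical difficulty [5].

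Later methods have had other aims. The complex-mass scheme [6] gives the complete cross-section without dividing it. Unstable-particle effective theory [7], which builds on the complex energy shift of Fadin and Khoze [8], does separate resonant from non-resonant terms. Near a pair threshold it does so order by order in the velocity and in $\Gamma/M$, by assigning regions of loop momentum in dimensional regularization. Modified perturbation theory [9] expands the cross-section in distributions and needs a separate treatment near threshold.

Two older ideas will be used here. Berggren [10] associated complex cross-sections with a resonant final state in non-relativistic scattering and interpreted their real parts as the production rate. It is also known from $S$-matrix theory that channels containing unstable particles open at complex branch points, whose discontinuities are given by continued unitarity integrals [11].

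In this paper we ask whether the observed cross-section itself determines a production cross-section, with no expansion in the width or velocity and no choice of variables. Section 2 shows that it does for an even number of produced particles and does not for an odd number. The resulting formula holds both at threshold and in the continuum. Section 3 establishes the separation at a pair threshold to all orders in theories with a mass gap. Section 4 applies it to $Z^0$ pairs. The exact separation, its uniqueness, the distinction between even and odd multiplicity, and the all-orders derivation are, to our knowledge, new.

## 2 Identification of the Production Cross-section

We first show how much freedom the pole expansion leaves. With spinors and decay currents suppressed, the lowest-order amplitude of ref. [1] is

$$
\mathcal M=\frac{T^1F_1+T^2F_2}{(p_1^2-s_p)(p_2^2-s_p)},\qquad F_1=\frac1t,\quad F_2=\frac1u, \tag{1}
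$$

where $s_p$ is the complex pole and the $T^i$ are Lorentz covariants. The prescription is to set $p_1^2=p_2^2=s_p$ in the $F_i$ and to leave the $T^i$ alone.

The substitution $T^1\to T^1+z\,p_1^2T^2$, $F_2\to F_2-z\,p_1^2F_1$ does not change the amplitude. Since it and its inverse are polynomial, it introduces no kinematic singularity. Yet the prescription now gives (1) plus $zT^2F_1/(p_2^2-s_p)$. The cross-section becomes a quadratic polynomial in $z$, whose leading coefficient is the positive cross-section of a singly resonant amplitude. For $z\sim1/M^2$ the change is of order $\Gamma/M$. At threshold the cross-section itself is only of order $(\Gamma/M)^{1/2}$.

We therefore work with the distribution. Consider a collision at centre-of-mass energy $E=\sqrt s$ that yields $N\ge2$ groups of stable particles, of any spins. Group $i$ has invariant mass $m_i$ and resonates at $\mu_i=M_i-i\gamma_i$, where $\gamma_i=\Gamma_i/2$. We impose cuts $m_i^-\le m_i\le m_i^+$ that enclose $M_i$, with $m_i^-$ positive and above the decay threshold. A stable particle may be counted among the $N$ by fixing its mass and omitting the corresponding integration. Put

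$$
M=\sum_iM_i,\qquad \mu=\sum_i\mu_i,\qquad y=E-\sum_im_i,\qquad \nu=\frac{3N-5}{2}.
$$

In this section we make the following assumption.

**(A)** The product $\prod_i(m_i-\mu_i)\,\mathcal M$ is analytic and bounded in a complex neighbourhood of the phase space allowed by the cuts. This neighbourhood does not shrink as the widths tend to zero.

Write the $3N-3$ independent momentum components of the groups as $r\hat n$, with $\hat n$ a unit vector. The kinetic energy $y$ is analytic in $r^2$, vanishes at $r=0$, and has $\partial y/\partial r^2>0$. Hence $r^2/y$ is analytic and positive. The energy delta function leaves $r^{3N-5}$ times an analytic function, whose odd powers of $r$ cancel between $\hat n$ and $-\hat n$. It follows that

$$
\frac{d\sigma}{d^Nm}=\theta(y)\,y^{\nu}\,g(E,m)\prod_iw_i(m_i),\qquad
w_i(m)=\frac{\gamma_i}{\pi(m-\mu_i)(m-\bar\mu_i)} . \tag{2}
$$

Here $g$ is real for real arguments and holomorphic in a neighbourhood of the physical region that is independent of the widths. All background diagrams and interferences are contained in $g$.

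Define

$$
\Sigma(E)=(-2\pi i)^N\operatorname*{Res}_{m_1=\mu_1}\cdots\operatorname*{Res}_{m_N=\mu_N}\frac{d\sigma}{d^Nm}
=(E-\mu)^\nu g(E,\mu_1,\dots,\mu_N). \tag{3}
$$

This is the residue of a differential form, so it is unchanged if $m_i^2$ or any other variables are used. It is gauge-invariant because the distribution is observable. It makes no reference to a basis of covariants or to the cuts.

Two properties should be required of a production cross-section $\sigma_P$. They refer to a disc $U$ in the $E$-plane, centred on $M$ and containing $\mu$.

**(a)** It obeys Wigner's threshold law [12] with complex masses. That is, $\sigma_P=\operatorname{Re}[(E-\mu)^\nu c(E)]$ for real $E$, with $c$ holomorphic in $U$.

**(b)** The remainder $\sigma-\sigma_P$ extends holomorphically to $U$.

These are a form of Stuart's criterion of finite range. The function $(E-\mu)^\nu$ is associated by Fourier transformation with $\tau^{-\nu-1}e^{-i\mu\tau}$, the amplitude for all the particles to survive for a time $\tau$. A function holomorphic in $U$ has no structure on the scale of the widths.

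For even $N$ there is at most one such $\sigma_P$. The difference of two would give an identity

$$
(E-\mu)^\nu c(E)+(E-\bar\mu)^\nu\,\overline{c(\bar E)}=f(E), \tag{4}
$$

with $c$ and $f$ holomorphic in $U$. Continue it once around $\mu$, without encircling $\bar\mu$. Since $\nu$ is half an odd integer, the first term changes sign and nothing else changes. Therefore $c=0$.

To prove existence we write $\theta(y)y^\nu=\operatorname{Re}h(y+i0)$, where

$$
h(y)=y^\nu\quad(N\text{ even}),\qquad
h(y)=y^\nu\Big[1+\frac i\pi\ln\frac y\Lambda\Big]\quad(N\text{ odd}). \tag{5}
$$

The scale $\Lambda>0$ is arbitrary, and the branch cut is placed on the negative imaginary axis.

Fix an energy $E_0\ge M$ at which no mass cut opens a threshold of its own. This means that $E_0\ne\sum_ie_i$ whenever each $e_i$ is one of $m_i^-,m_i^+,M_i$ and at least one is a cut. If only lower cuts are imposed, every $E_0\ge M$ qualifies.

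Divide each interval $[m_i^-,m_i^+]$ into short subintervals, with $M_i$ in the interior of one of them. This divides the mass region into boxes. Retain the closed boxes that meet $\sum m_i\le E_0$, since the others do not contribute for real $E$ near $E_0$. If the subintervals are short enough, $g$ is holomorphic on the product of closed discs whose diameters are the sides of any retained box. By moving the interior division points slightly we can also arrange that

$$
E_0\ne\sum_ie_i \tag{6}
$$

whenever each $e_i$ is either $M_i$ or an endpoint of a subinterval, and at least one is an endpoint.

Now $\sigma$ is the real part of the sum, over retained boxes, of the integrals of $h(y+i0)\,g\prod w_i$. In each box move each $m_i$ in turn from its subinterval $I$ to the lower semicircle $C$ with the same endpoints. This keeps $\operatorname{Im}y\ge0$, so the branch cut of $h$ is not crossed. For small widths,

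$$
\int_Iw_if\,dm_i=\int_Cw_if\,dm_i+\begin{cases}f(\mu_i)&\text{if }M_i\in I,\\0&\text{otherwise.}\end{cases} \tag{7}
$$

Exactly one term contains the residues in all the variables, and it equals $h(E-\mu)\,g(E,\mu_1,\dots,\mu_N)$. Every other term has the form

$$
\int\prod_{i\in J}dm_i\,w_i(m_i)\;h(y)\,g(E,m)\Big|_{m_j=\mu_j\ (j\notin J)}, \tag{8}
$$

with $J$ non-empty and the integrations along semicircles.

Consider the values of $y$ in (8) at $E=E_0$ and zero widths. They form a compact subset of the closed upper half-plane. A value is real only if every integration variable is at an endpoint, and it is then non-zero by (6). This set therefore lies at a positive distance from the branch point and branch cut of $h$.

It follows that (8) is holomorphic in a disc about $E_0$ whose radius is independent of the widths, once these are small. Moreover $w_i=O(\gamma_i)$ on the semicircles, so (8) is $O(\prod_{i\in J}\gamma_i)$ throughout the disc. Finally, the real part of a holomorphic function $f$ on the real axis extends holomorphically as $\frac12[f(E)+\overline{f(\bar E)}]$.

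We have thus proved the following. *For even $N$ and sufficiently small widths,*

$$
\boxed{\ \sigma(E)=\operatorname{Re}\Sigma(E)+B(E)\ },\qquad |B|\le \text{const}\cdot\sup|g|\,\max_i\gamma_i . \tag{9}
$$

*The background $B$ is holomorphic in a disc about $E_0$, and neither the disc nor the constant depends on the widths. The production cross-section $\sigma_P=\operatorname{Re}\Sigma$ is the only one with properties (a) and (b).*

Equation (9) is exact. Taking $E_0=M$ covers the threshold and an interval below it. By compactness the bound is uniform on any closed interval of admissible energies.

The leading part of the background comes from the terms (8) with a single integration:

$$
B=\sum_i\frac{\gamma_i}{\pi}\operatorname{Re}\int_{C_i}\frac{dm_i}{(m_i-M_i)^2}\,h(y)\,g(E,m)\Big|_{m_j=M_j\ (j\ne i)}+O(\gamma^2). \tag{10}
$$

Here $C_i$ is the chain of retained semicircles. The error is uniform through threshold.

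For odd $N$ the same proof gives

$$
\sigma(E)=\operatorname{Re}\Sigma-\frac1\pi\operatorname{Im}\Big[\Sigma\,\ln\frac{E-\mu}{\Lambda}\Big]+B_\Lambda(E), \tag{11}
$$

with $B_\Lambda$ holomorphic and of order $\gamma$. Now $\nu$ is an integer, so (a) and (b) together would make $\sigma$ holomorphic in $U$. Unless $\Sigma$ vanishes identically, this contradicts (11). *No separation with properties (a) and (b) exists for odd $N$.*

The residue $\Sigma$ is still determined by $\sigma$, as the coefficient of the logarithm. If the logarithm is admitted into $\sigma_P$, however, a change of scale moves $\pi^{-1}\operatorname{Im}\Sigma\,\ln(\Lambda'/\Lambda)$ between signal and background. This is of order $\Gamma/M$, and no other choice of background removes the need for a scale. For constant $g$, rescaling $E-M$ and the $\gamma_i$ by a factor $x$ produces a term $x^\nu\ln x$, which no power series in these variables can cancel.

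## 3 Higher Orders

Assumption (A) need not survive in higher orders. A decay product of one particle can strike the other, and amplitudes with unstable legs have anomalous thresholds [13]. We now show that, for a pair, the separation of the total cross-section nevertheless holds to all orders.

Let $a,b$ be the incoming particles and $X_1,X_2$ the unstable ones, with $m_a+m_b<M$. We assume the following.

1. Every line in the Feynman rules has positive mass.
2. Any set of two or more lines with the quantum numbers of $a$ is heavier than $a$, and likewise for $b$.
3. The only sets of lines of total mass $M$ are pairs with the masses of $X_1$ and $X_2$.

Any number of other channels may be open. In a spontaneously broken gauge theory the unphysical lines can be made harmless by taking large gauge parameters.

We use complex on-shell renormalization [6], with tadpoles cancelled. Ultraviolet divergences are controlled by heavy regulator lines. The neighbourhoods found below do not depend on the regulator masses, and we make the usual assumption that the renormalized limit is approached locally uniformly.

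Let $\mathcal F$ be either the forward amplitude $\mathcal T$ for $ab\to ab$, or the amputated amplitude $V$ for $ab\to X_1X_2$ with off-shell outgoing momenta $p_1,p_2$. We study it near the reference point at which $E=M$, all widths vanish and $p_i=(M_i,\vec0)$.

After the energy integrations each diagram is a sum, over time orderings of its vertices, of integrals

$$
\int\prod d^3l\;\frac{P}{\prod_e2\omega_e\,\prod_k(\Delta_k+i\epsilon)},\qquad \omega_e=\sqrt{m_e^2+\vec q_e^{\,2}} . \tag{12}
$$

The numerator $P$ is polynomial in the momenta and the $\omega_e$. For each intermediate state, $\Delta_k$ is the net external energy that has entered, minus the sum of the $\omega_e$ in that state.

Call a state *early* if $a$ and $b$ are not joined by a path through the preceding vertices. Each connected piece of the preceding subdiagram then receives at most one incoming particle. A piece that receives none contributes a negative amount to $\Delta_k$.

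A piece that receives $a$ emits at least two lines or outgoing legs, because corrections to external legs are amputated. These carry total momentum $\vec p_a$. By condition 2 their energy exceeds that of $a$ by a positive amount, and the same holds for $b$. Hence, at the reference point,

$$
|\Delta_k|\ge \text{const}\cdot\sum_e\omega_e \tag{13}
$$

for early states, with a positive constant. For $\mathcal T$ the same bound holds for *late* states, in which the two outgoing particles are not joined through the subsequent vertices.

The remaining *middle* states are consecutive in time. Route the incoming three-momentum along a path from $a$ to $b$ that precedes all of them. For $\mathcal T$, route the outgoing three-momentum along a path that follows all of them. At the reference point, every line in a middle state then carries a combination of loop momenta only.

Now rotate all spatial loop momenta, $\vec l\to e^{-i\vartheta}\vec l$, through a small fixed angle. This is the complex dilation familiar from Schrödinger theory [14]. Each $\omega_e$ changes by $O(\vartheta)\omega_e$, so (13) is preserved. In a middle state

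$$
\omega_e=\sqrt{m_e^2+e^{-2i\vartheta}\vec q_e^{\,2}}
$$

has negative imaginary part unless $\vec q_e=0$. No denominator vanishes during the rotation, so at finite $\epsilon$ the integral is unchanged. For $V$ the equality holds first for $\vec p_1$ very close to zero, and extends by analyticity in $\vec p_1$ before $\epsilon$ is removed.

On the rotated contour a middle denominator can vanish only if all its lines are at rest and their masses, with those of any legs already emitted, add up to $M$. By condition 3 this requires a pair. One emitted leg together with one line would be a correction to the other leg, which has been amputated. So the state consists of two internal lines $X_1X_2$ with momenta $\pm\vec l$. We call such a state a *link*.

Every other denominator is non-zero, and grows linearly with its momenta. It therefore satisfies a bound of the form (13). The bound persists under small complex changes of $E$, the masses, the $p_i$ and the link momenta. The same argument shows that the one-particle-irreducible two-point functions are holomorphic near $p^2=M_i^2$, so that the on-shell counterterms exist.

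Two links in one ordering either carry the same momentum, being separated only by self-energy insertions, or are separated by a connected subdiagram. The distinct link momenta $\vec l_j$ are therefore independent and may be taken as loop variables. Performing all other integrations gives

$$
\int\prod_j\frac{d^3l_j}{[E-\omega_1(\vec l_j)-\omega_2(\vec l_j)]^{n_j}}\;H(\vec l_1,\vec l_2,\dots), \tag{14}
$$

with $H$ holomorphic near the contour and in the external variables.

Powers $n_j>1$ come only from self-energy insertions. They correspond to terms $\tau^{n_j-1}e^{-i(\omega_1+\omega_2)\tau}$ in the product of the two propagators as functions of time. With on-shell counterterms each propagator has a simple pole at $\mu_i^2$ in every order, and produces no such powers of $\tau$. After summing over insertions and orderings we may therefore take $n_j=1$.

For $|\vec l_j|$ larger than a small fixed value, the denominator in (14) does not vanish near the reference point. For smaller values it equals $\kappa^2-l^2$ times a non-vanishing holomorphic function, where

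$$
\kappa=\frac{1}{2E}\sqrt{[E^2-(\mu_1+\mu_2)^2]\,[E^2-(\mu_1-\mu_2)^2]} . \tag{15}
$$

The angular average of the rest of the integrand is a holomorphic function $f(l^2)$. For $L$ on the rotated ray and $|\kappa|<|L|$,

$$
\int_0^L\frac{l^2f(l^2)\,dl}{\kappa^2-l^2}
=\int_0^L\frac{l^2f(l^2)-\kappa^2f(\kappa^2)}{\kappa^2-l^2}\,dl
+\frac{\kappa f(\kappa^2)}2\Big[\ln\frac{L+\kappa}{L-\kappa}-i\pi\Big]. \tag{16}
$$

Everything on the right is holomorphic in $\kappa^2$ except the term $-\frac{i\pi}{2}\kappa f(\kappa^2)$. Holomorphy in the other link momenta is preserved, so (16) can be applied to each link in turn. *At every order of perturbation theory,*

$$
\mathcal F=\mathcal F_0+\kappa\,\mathcal F_1, \tag{17}
$$

*with $\mathcal F_0$ and $\mathcal F_1$ holomorphic in a neighbourhood of the reference point that is independent of the widths.*

To find the odd part of $\mathcal T$, reverse the sign of $\kappa$ in one link at a time. By (16), each step puts the two lines of that link on their complex mass shells and replaces the link by $i$ times the two-body phase space. Summing over diagrams and orderings gives

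$$
2\kappa\,\mathcal T_1=\frac{i\kappa}{16\pi^2E}\int d\Omega\sum_{\rm spins}\mathcal A'_-\,\mathcal A_+ , \tag{18}
$$

with a factor $\frac12$ for identical particles. Here $\mathcal A_+$ is the amplitude for $ab\to X_1X_2$ at the poles. The amplitude $\mathcal A'_-$ is that for the inverse process, with the sign of $\kappa$ reversed in its internal links. Equation (18) has the form expected from $S$-matrix theory [11].

The optical theorem, $\sigma_{\rm tot}=\operatorname{Im}\mathcal T/(2|\vec p_a|E)$, now yields

$$
\sigma_{\rm tot}=\operatorname{Re}\Big[\frac{\kappa}{64\pi^2E^2|\vec p_a|}\int d\Omega\sum_{\rm spins}\mathcal A'_-\,\mathcal A_+\Big]+\frac{\operatorname{Im}\mathcal T_0}{2|\vec p_a|E}. \tag{19}
$$

The first term has property (a) and the second has property (b). By (4), *the separation (19) is unique at every order.* It is gauge-invariant because $\mathcal T$ and the poles [15] are. All interactions among the decay products are included.

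In lowest order the first term of (19) is the real part of the usual two-body cross-section at complex masses. In higher orders it also contains the cusps that unitarity induces in other channels, as it would for stable particles [12]. To exclude these one must specify the final state.

This too can be done to all orders when each observed group couples once to a local gauge-invariant operator, as a lepton pair couples to a hadronic current. The amplitude is then assembled from two-point functions and from amplitudes of the type $V$, in which either leg may be replaced by the operator. By (17) its product with $(m_1-\mu_1)(m_2-\mu_2)$ has the form $\mathcal G_0+\kappa\mathcal G_1$. Near threshold, and within sufficiently narrow fixed mass windows, eq. (2) therefore holds with

$$
g=g_0+g_1\operatorname{Re}\kappa+g_2\operatorname{Im}\kappa+g_3|\kappa|^2, \tag{20}
$$

where each $g_j$ is real and holomorphic.

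Since $\kappa$ does not depend on the $m_i$, eq. (9) applies to each term. The production cross-section is still the real part of the residue (3). The background is still of order $\gamma$, and its only non-analytic factors are those displayed in (20), which come from rescattering of the pair.

## 4 The cross-section for $e^+e^-\to Z^0Z^0$

Consider the complete tree amplitude for $e^+e^-\to f_1\bar f_1f_2\bar f_2$ with $s_p=M_Z^2-iM_Z\Gamma_Z$. We take massless fermions from different doublets, neither being the electron doublet, and impose lower cuts on $x_i=p_i^2$.

Apart from the two resonant propagators, the denominators are $s$, $s-s_p$, $x_i$, $t$, $u$ and three-fermion invariant masses. The last are at least $\min(x_1,x_2)$, and $|t|,|u|\ge x_1x_2/s$. None of them vanishes in the region considered. Assumption (A) therefore holds, and (9) and (10) apply to the complete gauge-invariant set of diagrams.

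The non-doubly-resonant diagrams enter the residue (3) only through the conjugate amplitude, multiplied by $s_p-\bar s_p$. They change $\Sigma$ by a relative amount of order $\Gamma_Z/M_Z$, comparable to a one-loop correction. For the lowest-order result it is thus enough to use (1).

Summed over decay channels, eq. (1) gives the convolution studied in ref. [1],

$$
\sigma=\int dx_1dx_2\,\rho(x_1)\rho(x_2)\,\sigma_0(s;x_1,x_2),\qquad
\rho(x)=\frac{\Gamma_Z}{\pi M_Z}\frac{x}{|x-s_p|^2}. \tag{21}
$$

Let $K=(\beta_L^e)^4+(\beta_R^e)^4$, where $\beta_{L,R}^e$ are the electron couplings in units of $e$. Including the factor $\frac12$ for identical bosons, the known angular distribution [16] is

$$
\frac{d\sigma_0}{dt}=\frac{\pi\alpha^2K}{2s^2}\Big[\frac tu+\frac ut+\frac{2s(x_1+x_2)}{tu}-x_1x_2\Big(\frac1{t^2}+\frac1{u^2}\Big)\Big]. \tag{22}
$$

Put $D=s-x_1-x_2$ and $\lambda=\sqrt{D^2-4x_1x_2}$, so that $-t$ runs between $(D\mp\lambda)/2$. Using $t/u+u/t=D^2/(tu)-2$ we obtain

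$$
\sigma_0=\frac{\pi\alpha^2K}{s^2}\Big[\frac{s^2+(x_1+x_2)^2}{D}\ln\frac{D+\lambda}{D-\lambda}-2\lambda\Big]. \tag{23}
$$

Equations (22) and (23) correct misprints in the corresponding expressions of ref. [1].

Since $-2\pi i\operatorname{Res}_{x=s_p}\rho=s_p/M_Z^2$, the residue (3) is $(s_p/M_Z^2)^2\sigma_0(s;s_p,s_p)$. The production cross-section is therefore

$$
\boxed{\ \sigma_{ZZ}=\frac{2\pi\alpha^2K}{s}\operatorname{Re}\bigg\{\frac{s_p^2}{M_Z^4}\Big[\frac{4+(1-v^2)^2}{2(1+v^2)}\ln\frac{1+v}{1-v}-v\Big]\bigg\}\ } \tag{24}
$$

where $v=\sqrt{1-4s_p/s}$ lies in the first quadrant. No integration remains.

At fixed $s>4M_Z^2$, eq. (24) differs from the cross-section for stable $Z^0$'s only at order $\Gamma_Z^2/M_Z^2$, because the first-order change in $\Sigma$ is imaginary. Near threshold the square bracket is $4v-\frac{16}3v^3+\dots$. At $s=4M_Z^2$ one has $v^2=i\Gamma_Z/M_Z$, and so

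$$
\sigma_{ZZ}(4M_Z^2)=\frac{\pi\alpha^2K}{M_Z^2}\sqrt{\frac{2\Gamma_Z}{M_Z}}\;\big[1+O(\Gamma_Z/M_Z)\big]. \tag{25}
$$

By (10), the full convolution (21) is

$$
\sigma=\sigma_{ZZ}+\frac{2\Gamma_Z}{\pi M_Z}\operatorname{Re}\int_C\frac{x\,dx}{(x-M_Z^2)^2}\,\sigma_0(s;x,M_Z^2)+O\Big(\frac{\alpha^2}{M_Z^2}\frac{\Gamma_Z^2}{M_Z^2}\Big). \tag{26}
$$

The contour $C$ starts at the lower mass cut and passes below the real axis. It ends at a real point just beyond both $M_Z^2$ and $(\sqrt s-M_Z)^2$. The error is uniform from a fixed interval below threshold up to any fixed energy above it. The mass cut affects only the background.

## 5 Discussion

A function has a well-defined residue, but its pole part depends on how that residue is extended away from the pole. This is the source of the ambiguity in refs. [1,3,4]. Equation (3) needs no such extension. Any analytic weight can be absorbed into $g$, so angular moments and polarization observables of this kind also have unique production parts.

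The leading threshold term of (24) is the energy shift of ref. [8]. Its expansion in $v$ has the structure of the resonant terms of the effective theory [7], and (10) corresponds to the leading non-resonant term. The present result collects the resonant terms in one expression, continues them into the continuum, and characterizes them by a property of the observable.

Uniqueness has a price. For a pure $P$-wave, $\sigma_P$ is proportional to $\operatorname{Re}(E-\mu)^{3/2}$, which is negative when $E-M<(\gamma_1+\gamma_2)/\sqrt3$. The background restores positivity. Since (a) and (b) leave no freedom, they cannot in general be combined with a probabilistic interpretation close to threshold.

The scope of the results should be kept in mind. The widths must be small compared with the distance to other singularities, and we have not estimated the constants numerically. Section 3 concerns the neighbourhood of a pair threshold and requires a mass gap. It does not cover massless photon or gluon exchange, which the effective theory does treat.

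Coulomb exchange produces a logarithm of $E-\mu$, and the resonant cross-section is then known to depend on a factorization scale [17]. Equation (11) shows that the same kind of dependence arises from phase space alone, in reactions such as $e^+e^-\to Z^0Z^0Z^0$. For a pair with short-range interactions, eq. (17) shows that it arises at no order.
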